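# A short proof of the asymptotic freeness of Biane–Perelomov–Popov matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collins, Novak and Śniady proved that the quantum random matrices attached to a tensor product of irreducible representations of $\mathrm{GL}_N(\mathbb C)$ become free whenever their moments converge and the lattice constant $\hbar_N$ tends to zero. We derive this theorem, and the accompanying law of large numbers, from one commutator identity. Its partial trace gives concentration, and its full trace gives freeness. The proof uses no Weingarten calculus and no combinatorics of permutations. It also improves the error term from $O(\hbar_N+N^{-2})$ to $O(\hbar_N^2+N^{-2})$.

## 1. Introduction

### Setting

Fix $m\ge2$. For each $N$, let $\hbar=\hbar_N>0$, and let $V_1,\dots,V_m$ be irreducible rational representations of $\mathrm{GL}_N(\mathbb C)$ with $\mathrm U(N)$-invariant inner products. We usually omit $N$ from the notation.

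Let $\mathcal M=\operatorname{End}(V_1\otimes\dots\otimes V_m)$, with normalized trace $\mathbb E$. Let $e^s_{ij}\in\mathcal M$ be the action of the matrix unit $E_{ij}\in\mathfrak{gl}_N$ on the factor $V_s$. Then $(e^s_{ij})^*=e^s_{ji}$ and
$$
[e^s_{ij},e^t_{kl}]=\delta_{st}\,(\delta_{jk}e^t_{il}-\delta_{il}e^t_{kj}). \tag{1}
$$
The *Biane–Perelomov–Popov (BPP) matrices* are the self-adjoint matrices
$$
A_s=(\hbar\, e^s_{ij})_{i,j=1}^N\in M_N(\mathcal M),\qquad s=1,\dots,m .
$$
For $X\in M_N(\mathcal M)$ put
$$
\operatorname{tr}X=\frac1N\sum_iX_{ii}\in\mathcal M,\qquad \tau(X)=\mathbb E\operatorname{tr}X\in\mathbb C .
$$
The functional $\tau$ is the normalized trace of the matrix algebra $M_N(\mathcal M)$. The map $\operatorname{tr}$ is not cyclic, because the entries do not commute.

A highest weight $\lambda$ is encoded by the particle configuration $c_i=\hbar(\lambda_i+N-i)$. The classical Perelomov–Popov formula ([PP]; see [BG, Theorem 1.6]) says that, for the BPP matrix $A$ of the corresponding irreducible representation, $\operatorname{tr}A^k$ is the scalar
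$$
\overline\wp_k(c)=\frac1N\sum_{i=1}^N c_i^k\prod_{j\ne i}\Big(1-\frac{\hbar}{c_i-c_j}\Big). \tag{2}
$$
We use this formula only to translate between particles and matrices.

For $m=2$, part (i) below is the main theorem of Collins, Novak and Śniady [CNS, Theorem 1.3], and part (ii) is their Theorem 1.4.

**Theorem 1.** *Let $a^{(s)}$ be the configuration of $V_s$. Suppose that $\hbar_N\to0$ and that $\alpha_{s,k}=\lim_N\overline\wp_k(a^{(s)})$ exists for all $s$ and $k$. Let $z_1,\dots,z_m$ be free random variables with moments $\varphi_\infty(z_s^k)=\alpha_{s,k}$.*

*(i) For every noncommutative polynomial $w$,*
$$
\tau\big(w(A_1,\dots,A_m)\big)\longrightarrow\varphi_\infty\big(w(z_1,\dots,z_m)\big).
$$

*(ii) Let $c$ be the configuration of a random isotypic component of $V_1\otimes\dots\otimes V_m$, chosen with probability proportional to its dimension. For each $k$, $\overline\wp_k(c)$ converges in probability to $\varphi_\infty\big((z_1+\dots+z_m)^k\big)$.*

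### Previous work

Biane [B1] proved these results when $\hbar_N$ decays faster than every power of $N$. Collins and Śniady [CS] weakened the assumption to $\hbar_N=o(1/N)$. Bufetov and Gorin [BG] proved (ii) for $\hbar_N=1/N$, under a regularity assumption, and conjectured (i) in that regime.

The only proof of the full theorem that I know of is that of [CNS]; see also the survey [C]. It averages over $\mathrm U(N)$ and uses the Weingarten formula to write a mixed moment as a sum over pairs of permutations. It reorders the resulting elements of the enveloping algebra by a sorting algorithm and bounds their degrees by numbers of antiexceedances. It then compares these numbers with a genus, correcting and extending arguments of Biane [B2]. A second such expansion gives (ii).

### What is new

We give a short direct proof of the following quantitative statement, which implies Theorem 1.

Let $\varphi=\varphi_N$ be the free product of the distributions of $A_1,\dots,A_m$. This is the unital linear functional on noncommutative polynomials in $m$ variables with the following two properties.

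- It agrees with $\tau$ on polynomials in any single variable.
- It vanishes on $x_1\cdots x_n$ whenever each $x_k$ is a polynomial in a single variable with $\varphi(x_k)=0$, and neighbouring factors use different variables.

The functional $\varphi$ is a trace, and its value on a word is a universal polynomial in the moments $\tau(A_s^k)$ [NS, Lectures 5–6]. We use the same letter for a polynomial and for its value at $(A_1,\dots,A_m)$. In every matrix algebra, $\|\cdot\|_p$ is the Schatten norm for the normalized trace.

**Theorem 2.** *Suppose that $\sup_N|\tau(A_s^k)|<\infty$ for all $s$ and $k$, and put $\varepsilon=\hbar+1/N$. For every fixed noncommutative polynomial $w$,*

*(a) $\|\operatorname{tr}w-\tau(w)\|_2=O(\varepsilon)$;*

*(b) $\tau(w)=\varphi(w)+O(\varepsilon^2)$.*

The error obtained in [CNS] in place of (b) is $O(\hbar+N^{-2})$.

The plan of the proof, a loop equation combined with concentration, is standard for random matrices with commuting entries [PV; CGM; AGZ, §5.4]. The limiting loop equation is Voiculescu's characterization of freeness by the vanishing of the liberation gradient [V]. The matrix form (3) of the relations (1) is also standard [M], as is the use of the Casimir operator to obtain a Poincaré inequality on $\mathrm U(N)$. What is new is that this plan works for BPP matrices in every regime: the loop equation has no quantum correction, and the correction to the concentration estimate is a commutator of size $O(\hbar)$.

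The proof of Theorem 2 occupies Sections 2–4. Besides the facts about $\varphi$ above, it uses only Hölder's inequality, Schur's lemma and highest weight vectors.

## 2. The commutator identity

We work in $M_N(\mathbb C)\otimes M_N(\mathbb C)\otimes\mathcal M$. For $X\in M_N(\mathcal M)$ put
$$
X'=\sum_{i,j}E_{ij}\otimes1\otimes X_{ij},\qquad X''=\sum_{i,j}1\otimes E_{ij}\otimes X_{ij}.
$$
Both maps are $*$-homomorphisms preserving the normalized trace, so they preserve every norm $\|\cdot\|_p$. The flip
$$
P=\sum_{i,j}E_{ij}\otimes E_{ji}\otimes1
$$
is a unitary satisfying $P^2=1$ and $PX'P=X''$.

The coefficient of $E_{ij}\otimes E_{kl}$ in $PX''$ is $\delta_{jk}X_{il}$, and in $X''P$ it is $\delta_{il}X_{kj}$. Hence (1) says exactly that
$$
[A_s',A_t'']=\delta_{st}\,\hbar\,[P,A_t'']. \tag{3}
$$
By the Leibniz rule, (3) remains true when $A_t$ is replaced on both sides by any polynomial in $A_t$.

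Now let $w=x_1\cdots x_n$, where $x_k$ is a polynomial in $A_{s_k}$. For $0\le k\le n$ write
$$
u_k=x_1\cdots x_k,\qquad v_k=x_{k+1}\cdots x_n,
$$
with $u_0=v_n=1$. The Leibniz rule gives
$$
[A_s',w'']=\hbar\sum_{k:\,s_k=s}u_{k-1}''\,[P,x_k'']\,v_k''.
$$
Moving $P$ to the left, we obtain the identity on which the proof rests:
$$
\boxed{\;[A_s',w'']=\hbar\,P\sum_{k:\,s_k=s}\big(u_{k-1}'v_{k-1}''-u_k'v_k''\big).\;} \tag{4}
$$

## 3. The partial trace gives concentration

For $F\in\mathcal M$, let $[A_s,F]\in M_N(\mathcal M)$ be the matrix with entries $\hbar[e^s_{ij},F]$.

**Lemma (Poincaré inequality).** *For every $F\in\mathcal M$,*
$$
\|F-\mathbb EF\|_2\le\hbar^{-1}\sum_s\|[A_s,F]\|_2 .
$$

*Proof.* Fix $s$. Conjugation by $\mathrm U(N)$ on the factor $V_s$ is a unitary representation on the Hilbert space $(\mathcal M,\|\cdot\|_2)$. Its generators are $D_{ij}=[e^s_{ij},\,\cdot\,]$, with $D_{ij}^*=D_{ji}$, and its Casimir operator is $\Delta_s=\sum_{i,j}D_{ij}^*D_{ij}$.

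On an irreducible component of highest weight $\mu\in\mathbb Z^N$, evaluation on a highest weight vector shows that $\Delta_s$ is the scalar
$$
\sum_j\mu_j^2+\sum_{i<j}|\mu_i-\mu_j| .
$$
This is zero if $\mu=0$. If some $\mu_i\neq0$, it is at least
$$
\sum_j\big(|\mu_j|+|\mu_i-\mu_j|\big)\ge N|\mu_i|\ge N.
$$

The operators $\Delta_s$ commute, so every nonzero eigenvalue of $\Delta=\sum_s\Delta_s$ is at least $N$. An element of $\ker\Delta$ commutes with all the $e^s_{ij}$. It is therefore scalar, because $V_1\otimes\dots\otimes V_m$ is irreducible under $\mathrm U(N)^m$. Since $\mathbb E$ is the orthogonal projection onto the scalars,
$$
N\|F-\mathbb EF\|_2^2\le\langle F,\Delta F\rangle=\sum_{s,i,j}\|[e^s_{ij},F]\|_2^2=N\hbar^{-2}\sum_s\|[A_s,F]\|_2^2 .
$$
Taking square roots proves the lemma. ∎

**Proof of Theorem 2(a).** By linearity we may assume that $w=A_{s_1}\cdots A_{s_n}$ with $n\ge1$. Put
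$$
K=\max_s\|A_s\|_{2n}=\max_s\tau(A_s^{2n})^{1/2n}=O(1).
$$
By Hölder's inequality, a product of $r\le n$ factors of the form $A_s'$ or $A_s''$, with copies of the unitary $P$ inserted anywhere, has $2$-norm at most $K^r$.

Let $T$ be the normalized partial trace over the second copy of $M_N(\mathbb C)$, with values in $M_N(\mathcal M)$. It is a contraction for $\|\cdot\|_2$, since $Z\mapsto T(Z)'$ is an orthogonal projection. Applying $T$ to (4), with $x_k=A_{s_k}$, gives
$$
[A_s,\operatorname{tr}w]=\hbar\sum_{k:\,s_k=s}(R_{k-1}-R_k),\qquad R_k=T(Pu_k'v_k''). \tag{5}
$$

To estimate $R_k$, we exchange $u_k'$ and $v_k''$. Since $T(P)=1/N$,
$$
T(Pv_k''u_k')=T(v_k'Pu_k')=v_k\,T(P)\,u_k=\frac1Nv_ku_k ,
$$
and therefore
$$
R_k=\frac1N v_ku_k+T\big(P\,[u_k',v_k'']\big).
$$
The first term has $2$-norm at most $K^n/N$.

For the second term, expand $[u_k',v_k'']$ by the Leibniz rule in both arguments. There are $k(n-k)$ terms, each a product of $n-2$ letters and one commutator $[A_s',A_t'']$. By (3), that commutator is either zero or $\hbar(PA_t''-A_t''P)$. Each term thus has $2$-norm at most $2\hbar K^{n-1}$. As $k(n-k)\le n^2/4$, we get
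$$
\|R_k\|_2\le\frac{K^n}{N}+\frac{n^2}{2}\,\hbar K^{n-1}.
$$
The lemma and (5) now give
$$
\|\operatorname{tr}w-\tau(w)\|_2\le 2n\max_k\|R_k\|_2\le\frac{2nK^n}{N}+n^3\hbar K^{n-1}=O(\varepsilon).\qquad∎
$$

## 4. The full trace gives freeness

Multiply (4) on the left by $P$ and take the normalized trace. The left side becomes $N^{-2}\sum_{i,j}\mathbb E\,[(A_s)_{ij},w_{ji}]$, which vanishes because $\mathbb E$ is a trace. We obtain the exact loop equation
$$
\sum_{k:\,s_k=s}(L_{k-1}-L_k)=0,\qquad L_k=\mathbb E(\operatorname{tr}u_k\,\operatorname{tr}v_k). \tag{6}
$$

**Proof of Theorem 2(b).** A *block of colour $s$* is a polynomial in the $s$-th variable, possibly depending on $N$, whose degree and coefficients are bounded in $N$. A product of blocks is a combination of finitely many fixed words with bounded coefficients. So for two such products $u$ and $v$, Hölder's inequality gives $\tau(v)=O(1)$, while part (a) and Cauchy–Schwarz give
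$$
\mathbb E(\operatorname{tr}u\,\operatorname{tr}v)=\tau(u)\tau(v)+O(\varepsilon^2). \tag{7}
$$

We prove (b) for every product $w=x_1\cdots x_n$ of blocks, of colours $s_1,\dots,s_n$, by induction on $n$. For $n\le1$ we have $\tau(w)=\varphi(w)$. Let $n\ge2$.

If two cyclically adjacent blocks have the same colour, merge them and apply the induction hypothesis. This is allowed because $\tau$ and $\varphi$ are both traces. We may therefore assume that $s_k\ne s_{k+1}$ for $k<n$, and that $s_n\ne s_1$.

Replacing a block $x_k$ by $x_k-\tau(x_k)$ changes $w$ by a bounded multiple of a product of $n-1$ blocks. By the induction hypothesis, we may therefore also assume that $\tau(x_k)=0$ for all $k$.

By the definition of $\varphi$, we now have $\varphi(u_k)=0$ for $1\le k\le n$, and in particular $\varphi(w)=0$. For $0<k<n$ the induction hypothesis gives $\tau(u_k)=O(\varepsilon^2)$, so $L_k=O(\varepsilon^2)$ by (7).

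Finally, take $s=s_1$ in (6). The term $L_0=\tau(w)$ occurs exactly once, and $L_n$ does not occur because $s_n\neq s_1$. All the other terms are $O(\varepsilon^2)$. Hence $\tau(w)=O(\varepsilon^2)$, as required. ∎

## 5. Proof of Theorem 1

By (2), $\tau(A_s^k)=\overline\wp_k(a^{(s)})\to\alpha_{s,k}$. These moments are therefore bounded, and Theorem 2 applies with $\varepsilon\to0$. Since $\varphi_N(w)$ is a fixed polynomial in these moments, it converges to $\varphi_\infty(w(z_1,\dots,z_m))$. Theorem 2(b) now gives (i).

The matrix $C=A_1+\dots+A_m$ is the BPP matrix of the tensor product representation. By (2), $\operatorname{tr}C^k$ acts on the isotypic component with configuration $c$ as the scalar $\overline\wp_k(c)$. The trace $\mathbb E$ weights each component by its relative dimension. So the random variable $\overline\wp_k(c)$ has mean $\tau(C^k)$ and variance
$$
\|\operatorname{tr}C^k-\tau(C^k)\|_2^2=O(\varepsilon^2).
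$$
Part (ii) follows from (i) and Chebyshev's inequality. ∎

## 6. Two remarks

**The hypothesis $\hbar_N\to0$ is needed.** This was observed in [CNS, §3], where the mixed moment $\tau((A_1A_2)^3)$ is shown to contain a correction of order $\hbar^2$, matching Theorem 2(b). For a quick example, take $\hbar=1$ and $V_1=V_2=(\mathbb C^N)^*$. Then $-A_1$ and $-A_2$ are two distinct transpositions of the factors of $(\mathbb C^N)^{\otimes3}$. Thus $A_s^2=1$ and $\tau(A_s)=-1/N\to0$, so asymptotic freeness would force $\tau((A_1A_2)^3)\to0$. But $(A_1A_2)^3=1$.

**The size of the quantum part.** In [CNS] a mixed moment is written as $\mathrm{Classical}_N+\hbar\,\mathrm{Quantum}_N$, where $\mathrm{Classical}_N=\varphi_N(w)+O(N^{-2})$ and $\mathrm{Quantum}_N=O(1)$. Their Problem 3.1 asks whether this last bound is attained. Theorem 2(b) gives $\mathrm{Quantum}_N=O(\hbar_N)$ whenever $N\hbar_N$ is bounded away from zero. So the bound is not attained in any semiclassical limit in that range, which includes the Bufetov–Gorin scaling.
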